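\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}

\newcommand{\set}[1]{\left\{#1\right\}}
\def\bb{\mathcal B}
\def\ee{\mathcal E}
\def\kk{\mathcal K}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Bases admitting a prescribed number of expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bb_m$ be the set of bases $1<q<2$ in which some real number has exactly
$m$ expansions with digits $0$ and $1$. Baker and Sidorov asked for the
topological nature and for the smallest limit point of these sets. Komornik and
Kong treated the case $m=2$ and found that $\bb_2$ is closed.

We prove that $\bb_m$ is not closed for any $m\ge3$, and that it is not even a
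$G_\delta$ set. In fact, the intersection $\bb_\infty$ of all these sets is
dense in $[2\cos(\pi/7),2]$, while their union over $m\ge3$ is meagre and has
Hausdorff dimension less than one near $2\cos(\pi/7)$. We also show that the
smallest limit point of $\bb_m$ is $1.75487\ldots$ for every integer $m\ge3$,
and that $\bb_\infty$ has no second smallest element.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

Fix a base $1<q<2$. An \emph{expansion} of a real number $x$ is a sequence
$c=c_1c_2\ldots$ of zeros and ones such that
\begin{equation*}
x=\pi_q(c):=\sum_{i=1}^{\infty}\frac{c_i}{q^i}.
\end{equation*}
The subject goes back to R\'enyi \cite{R} and Parry \cite{P}. Every
$x\in[0,1/(q-1)]$ has an expansion, and almost every such $x$ has a continuum of
them \cite{S1}. If $q$ is smaller than the golden ratio $G:=(1+\sqrt5)/2$, then
the two endpoints of the interval are the only exceptions \cite{EJK}. In larger
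bases, however, the number of expansions can be any positive integer or
$\aleph_0$, as was found by Erd\H os, Horv\'ath and Jo\'o \cite{EHJ,EJ}.

Sidorov \cite{S2} began the systematic study of the sets
\begin{equation*}
\bb_m:=\set{q\in(1,2):\text{some $x$ has exactly $m$ expansions in base $q$}},
\end{equation*}
where $m=2,3,\ldots$ or $m=\aleph_0$. We also write
\begin{equation*}
\bb_\infty:=\bb_{\aleph_0}\cap\bigcap_{m=2}^{\infty}\bb_m .
\end{equation*}
Sidorov proved that $\bb_m\subset\bb_2$ for finite $m$, that
$\min\bb_2\approx1.71064$, and that $[T,2)\subset\bb_2$ and $T\in\bb_\infty$,
where $T\approx1.83929$ is the tribonacci number. Baker and Sidorov \cite{BS}
showed that
\begin{equation}\label{11}
\min\bb_m=\min\bb_\infty=q_f\quad\text{for}\quad m=3,4,\ldots,
\end{equation}
where $q_f\approx1.75488$ is the real root of $q^3=2q^2-q+1$. At the other end
of the range, Baker and Bender \cite{BB} found intervals of bases close to $2$
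that are contained in $\bb_m$, for each integer $m\ge3$.

The following questions were raised in \cite[Section 5]{BS}.
\begin{itemize}
\item What is the topology of $\bb_m$ for $m\ge2$? What is its smallest limit
point, and on which side of the Komornik--Loreti constant
$q_{KL}\approx1.78723$ of \cite{KL} does it lie?
\item What is the topology of $\bb_\infty$, and what is its second smallest
element?
\end{itemize}
Komornik and Kong \cite{KK} dealt with $m=2$: the set $\bb_2$ is closed in
$(1,2)$, and its smallest limit point is $q_f$. Zou and Kong \cite{ZK} proved
that $\bb_{\aleph_0}$ is not closed, by showing that it does not contain its
limit point $\min\bb_2$. For the integers $m\ge3$ and for $\bb_\infty$, both
closedness and the smallest limit point have, to our knowledge, remained open.
We settle them in this paper.

\begin{theorem}\label{t11}
None of the sets $\bb_3,\bb_4,\ldots$ is closed in $(1,2)$, and none of them is
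a $G_\delta$ set. The same holds for $\bb_{\aleph_0}$ and $\bb_\infty$.
\end{theorem}

This will follow from two more precise results. Both involve the number
\begin{equation*}
r:=2\cos\frac{\pi}{7}\approx1.80194,
\end{equation*}
which satisfies $r^3-r^2-2r+1=0$, or equivalently $\pi_r(1(10)^\infty)=1$.

\begin{theorem}\label{t12}
The algebraic integers belonging to $\bb_\infty$ are dense in $[r,2]$.
\end{theorem}

\begin{theorem}\label{t13}
Let $\ee:=\bb_{\aleph_0}\cup\bb_3\cup\bb_4\cup\cdots$. There exists $\delta>0$
such that $\ee\cap(1,r+\delta]$ is meagre and has Hausdorff dimension less than
one.
\end{theorem}

\begin{remarks}\mbox{}
\begin{itemize}
\item Thus closedness fails in a strong way: almost every point of
$[r,r+\delta]$ is a limit point of all the sets $\bb_m$, $m\ge3$, and belongs to
none of them.
\item Since $\bb_2$ is closed and contains $\bb_\infty$, it contains $[r,2)$.
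Hence for almost every $q\in[r,r+\delta]$ the possible numbers of expansions are
exactly $1$, $2$ and $2^{\aleph_0}$.
\item Simon and Xiao \cite{SX} recently obtained density and meagreness results
for the parameters at which a transversal family of self-similar sets has a
point with infinitely many codings. In our family every parameter has that
property; the difficulty is to control the exact number of expansions.
\end{itemize}
\end{remarks}

Our last theorem answers the remaining parts of the above questions.

\begin{theorem}\label{t14}
The number $q_f$ is a limit point of $\bb_\infty$. Consequently,
\begin{itemize}
\item[\rm (i)] for every integer $m\ge3$ the smallest limit point of $\bb_m$ is
$q_f$, so that it lies below $q_{KL}$;
\item[\rm (ii)] the set $\bb_\infty$ has no second smallest element.
\end{itemize}
\end{theorem}

Let us explain the role of $r$. Every concatenation of the blocks $01$ and $10$
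is a unique expansion in the bases $q>r$. Near $r$ a converse holds locally:
after its initial run, a unique expansion looks like such a concatenation in
every window of a given length. Two concatenations whose blocks are out of phase
carry one free digit per position. This is enough to produce a number with two
expansions in every base $q>r$, and a small change of the base then produces all
other multiplicities. Three expansions, on the other hand, impose two equations
on $q$. Eliminating $q$ leaves a linear relation between the three sequences.
We prove that the number of solutions of such a relation grows by a factor of at
most $2G=3.236\ldots$ per block, whatever its coefficients are. This is smaller
than the factor $r^2=3.246\ldots$ that would be needed to fill an interval of
bases.

Section~\ref{s2} collects some elementary facts on unique expansions.
Theorems~\ref{t12} and~\ref{t14} are proved by a common construction in
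Section~\ref{s3}. The counting estimate is established in Section~\ref{s4}, and
it is applied in Section~\ref{s5} to prove Theorems~\ref{t13} and~\ref{t11}.

\section{Some preliminary results}\label{s2}

All words and sequences are over the alphabet $\set{0,1}$. The length of a word
$W$ is denoted by $|W|$. The \emph{tails} of a sequence $c$ are the sequences
$\sigma^nc:=c_{n+1}c_{n+2}\ldots$, $n\ge0$, and its \emph{conjugate} is
$\overline c:=(1-c_i)$. When the base is understood, we write
\begin{equation*}
\pi:=\pi_q,\qquad\lambda:=\frac1q,\qquad M:=\frac1{q-1},\qquad
S:=[\lambda,\lambda M].
\end{equation*}
We call $\pi(c)$ the \emph{value} of $c$, and we put $\pi(W):=\pi(W0^\infty)$.
Note that $\pi(\overline c)=M-\pi(c)$. For $q>G$ we shall often use the
inequalities
\begin{equation}\label{21}
\lambda+\lambda^2<1,\qquad\lambda M<1,\qquad\frac{M-1}{M}=2-q<\lambda^2 .
\end{equation}

A number $x\in[0,M]$ has an expansion beginning with $0$ if and only if
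$x\le\lambda M$, and an expansion beginning with $1$ if and only if
$x\ge\lambda$. So both digits are possible exactly when $x\in S$, and
\begin{equation}\label{22}
\begin{split}
&\text{all expansions of $\pi(0c)$ begin with $0$}\iff\pi(c)<1,\\
&\text{all expansions of $\pi(1c)$ begin with $1$}\iff\pi(c)>M-1.
\end{split}
\end{equation}
A sequence is \emph{univoque} if it is the only expansion of its value. We call
a sequence \emph{central} if the values of all its tails lie in $(M-1,1)$. Both
properties are preserved by conjugation and by passing to tails. The first lemma
is a form of the classical uniqueness criterion; see \cite{P,EJK,GS}.

\begin{lemma}\label{l21}
Fix $1<q<2$ and an integer $n\ge0$.
\begin{itemize}
\item[\rm (i)] If $c$ is central, then $0^nc$ and $1^nc$ are univoque.
\item[\rm (ii)] Let $W$ be a word and $z$ a sequence. Suppose that
$\pi(W'z)\in(M-1,1)$ for every suffix $W'$ of $W$, including $W$ and the empty
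word. Then all expansions of $\pi(0^nWz)$ begin with $0^nW$.
\item[\rm (iii)] Every non-constant univoque sequence has a central tail.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are obtained by applying \eqref{22} to one digit after
another.

(iii) Let $c$ be univoque. If $c_i=0$, then $\pi(\sigma^ic)<1$ by \eqref{22}. If
$c_i=1$ and $\pi(\sigma^{i-1}c)<1$, then $\pi(\sigma^ic)<q-1<1$. Hence all tails
following the first zero have value less than $1$. By conjugation, all tails
following the first one have value greater than $M-1$.
\end{proof}

Let $\kk$ be the set of all infinite concatenations of the blocks $01$ and $10$.
For $N\ge1$ let $\kk_N$ be the set of sequences all of whose subwords of length
$2N$ occur in elements of $\kk$. This is a subshift of finite type, invariant
under conjugation. The technique of describing univoque sequences throughout an
interval of bases by a single finite list of forbidden words was developed by
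de Vries and Komornik \cite{DK}; see also \cite{GS}. We only need the following
inclusions.

\begin{lemma}\label{l22}\mbox{}
\begin{itemize}
\item[\rm (i)] For each $p\in(r,2)$ there exists $N$ such that all elements of
$\kk_N$ are central in every base $q\in[p,2)$.
\item[\rm (ii)] For each $N$ there exists $\delta>0$ such that every sequence
which is central in some base $q\le r+\delta$ belongs to $\kk_N$.
\item[\rm (iii)] If $c$ is central in some base $q\le r$, then $c\in\kk$ or
$\sigma c\in\kk$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Among the tails of the elements of $\kk$, the sequence $1(10)^\infty$ has
the largest value. Hence for $c\in\kk_N$ and $q\ge p$ we have
\begin{equation*}
\pi_q(c)\le\pi_p(1(10)^\infty)+\frac{p^{-2N}}{p-1},
\end{equation*}
and the right side is less than $1$ if $N$ is large. It remains to apply this to
the tails of $c$ and of $\overline c$.

(ii) and (iii) Since $r>G$, we have $\pi_r(10^\infty)>\pi_r((01)^\infty)$, and
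therefore
\begin{equation*}
\pi_r(11(01)^j1)>\pi_r(11(01)^\infty)=1\quad\text{for all}\quad j\ge0.
\end{equation*}
So if $q\le r$, then a central sequence contains neither the word $11(01)^j1$
nor its conjugate, for any $j\ge0$. By continuity, this remains true for
$0\le j<N$ if $q\le r+\delta$ and $\delta$ is small enough.

Call an index $i$ a \emph{repetition} of $c$ if $c_i=c_{i+1}$. If $i<i'$ are
consecutive repetitions and $i'-i=2j+1$ is odd, then $c_i\ldots c_{i'+1}$ is
$11(01)^j1$ or its conjugate. Hence in (iii) all repetitions have the same
parity, and in (ii) this holds within each subword of length $2N$. Cutting after
every index of that parity, we obtain blocks $01$ and $10$, with possibly a
single digit left over at either end.
\end{proof}

Finally, we recall the transversality lemma of Solomyak \cite{So}, in the form
proved by Peres and Solomyak \cite{PS}.

\begin{lemma}\label{l23}
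There exists $\eta>0$ such that for every power series
$g(z)=1+\sum_{i\ge1}g_iz^i$ with $g_i\in\set{-1,0,1}$ and every $z\in[0,0.6]$,
\begin{equation*}
g(z)<\eta\quad\Longrightarrow\quad g'(z)<-\eta .
\end{equation*}
\end{lemma}

It follows that a nonzero power series with coefficients in $\set{-1,0,1}$ has
no multiple zero in $(0,0.6]$. Moreover, for $g$ as in the lemma and
$z,z_0\in[0,0.6]$,
\begin{equation}\label{23}
g(z_0)=0\ \text{ and }\ |g(z)|<\eta\quad\Longrightarrow\quad
|z-z_0|\le|g(z)|/\eta .
\end{equation}

\section{Proof of Theorems~\ref{t12} and~\ref{t14}}\label{s3}

We begin with a sufficient condition for membership in $\bb_\infty$. It extends
the constructions given for the bases $T$ and $q_f$ in \cite{S2} and \cite{BS}.
The last step of its proof is Sidorov's ladder argument \cite{S2}.

\begin{lemma}\label{l31}
Fix $1<q<2$. Let $P,Q,V$ be words such that
\begin{equation}\label{31}
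|Q|=|V|+1\quad\text{and}\quad\pi(1V0P)=\pi(0PQ),
\end{equation}
and let $y$ be a sequence. Suppose that
\begin{itemize}
\item[\rm (a)] $PQ^\infty$ and all sequences $PQ^jy$, $j\ge1$, are univoque;
\item[\rm (b)] $V0Py$ is univoque;
\item[\rm (c)] if $\pi(z)\in S$, then all expansions of $\pi(Vz)$ begin with $V$.
\end{itemize}
Then $q\in\bb_\infty$.
\end{lemma}

\begin{proof}
The words $1V0P$ and $0PQ$ have the same length and the same value. Hence
\begin{equation*}
x_j:=\pi(0PQ^jy)=\pi(1V0PQ^{j-1}y)\in S\quad\text{for all}\quad j\ge1.
\end{equation*}
By (a), exactly one expansion of $x_j$ begins with $0$. By (b), exactly one
expansion of $x_1$ begins with $1$. If $j\ge2$, then by (c) the expansions of
$x_j$ beginning with $1$ are the sequences $1Vc$, where $c$ runs over the
expansions of $x_{j-1}$. Thus $x_j$ has exactly $j+1$ expansions.

In the same way, the expansions of $x_\infty:=\pi(0PQ^\infty)$ are $0PQ^\infty$
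and the sequences $1Vc$, where $c$ is again an expansion of $x_\infty$. So they
are the distinct sequences $(1V)^i0PQ^\infty$, $i\ge0$, and $(1V)^\infty$. Their
number is $\aleph_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t14}]
The number $1/q_f$ is the positive zero of the function $1-z-z^2-z^4$, which is
decreasing for $z>0$. Comparing the two sides at $1/2$ and at $1/q_f$, we see
that for each $n\ge0$ the equation
\begin{equation}\label{32}
1-\lambda-\lambda^2-\lambda^4=\lambda^{2n+6}(1-\lambda)
\end{equation}
has a solution $\lambda=1/q_n$ with $q_f<q_n<2$. Since the right side tends to
zero as $n\to\infty$, we have $q_n\to q_f$. We show that $q:=q_n$ belongs to
$\bb_\infty$ by applying Lemma~\ref{l31} with
\begin{equation*}
P=11,\qquad Q=(01)^{n+3},\qquad V=0^4(01)^n0,\qquad y=(0011)^\infty .
\end{equation*}
Here $1V0P=10000\,(01)^n\,0011$ and $0PQ=01101\,(01)^n\,0101$, so that
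\eqref{31} is equivalent to \eqref{32}.

Since $q>q_f$, we have $\pi((1100)^\infty)<1$. Hence
\begin{equation}\label{33}
M-1<\pi(y)=\lambda^2\pi((1100)^\infty)<\lambda^2 .
\end{equation}
All tails of $y$ have values between $\pi(y)$ and $\pi((1100)^\infty)$, so $y$
is central. The intervals $I_0:=(M-1,\lambda)$ and $I_1:=(\lambda M,1)$ are
contained in $(M-1,1)$, and by \eqref{21},
\begin{equation}\label{34}
\pi(c)\in I_0\Longrightarrow\pi(1c)\in I_1,\qquad
\pi(c)\in I_1\Longrightarrow\pi(0c)\in I_0 .
\end{equation}
As $\pi(y)\in I_0$, all sequences $(01)^iy$ are central. So is $(01)^\infty$,
because $q>G$. Since $V0Py=0^4(01)^ny$, conditions (a) and (b) follow from
Lemma~\ref{l21}~(i).

If $\pi(z)\in S$, then $\pi(z)\in(M-1,1)$, and
$\pi(0z)\in[\lambda^2,\lambda^2M]\subset I_0$ by \eqref{33} and \eqref{21}. Now
(c) follows from \eqref{34} and Lemma~\ref{l21}~(ii).

Thus $q_f$ is a limit point of $\bb_\infty$. In view of \eqref{11}, this implies
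(i) and (ii).
\end{proof}

For Theorem~\ref{t12} we first find an infinite relation in an arbitrary base.
It will then be approximated by finite relations of the form \eqref{31}.

\begin{lemma}\label{l32}
Let $G<q<2$, and let $k$ be the integer for which
$\lambda^{k+1}<2-q\le\lambda^k$. Then $k\ge2$, and there exist $a,b\in\kk$ such
that
\begin{equation*}
\pi(10^{k+1}b)=\pi(01^ka).
\end{equation*}
\end{lemma}

\begin{proof}
The inequality $k\ge2$ follows from \eqref{21}. Given a sequence $d$, let
$u\in\kk$ have the $i$th block $10$ or $01$ according as $d_{2i-1}$ is $1$ or
$0$. Define $b\in\kk$ in the same way from the digits $d_{2i}$. Then
\begin{equation*}
\pi(u)+\lambda\pi(b)=\frac{\lambda^2+\lambda^3}{1-\lambda^2}+(1-\lambda)\pi(d)
=\lambda M+(1-\lambda)\pi(d).
\end{equation*}
As $\pi(d)$ runs over $[0,M]$, the right side runs over $[\lambda M,M]$. This
interval contains the number $(M-1)\lambda^{-k}=(2-q)\lambda^{-k}M$. So for a
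suitable $d$ we have $\pi(0^ku)+\pi(0^{k+1}b)=M-1$, that is,
\begin{equation*}
1+\pi(0^{k+1}b)=\pi(1^k\overline u).
\end{equation*}
It remains to multiply by $\lambda$ and to put $a:=\overline u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t12}]
Fix $q^*\in(r,2)$, and let $k,a,b$ be given by Lemma~\ref{l32} for this base.
Choose $p\in(r,q^*)$, and then $N$ as in Lemma~\ref{l22}~(i). For each $n$ with
$2n-k-1\ge2N$, let $C$ be the prefix of $(01)^\infty$ of length $2n-k-1$, and put
\begin{gather*}
P=1^{k-1},\qquad Q=1a_1\ldots a_{2n}(10)^n,\qquad y=(01)^\infty,\\
W=b_1\ldots b_{2n}C,\qquad V=0^{k+1}W .
\end{gather*}
Then $|Q|=4n+1=|V|+1$.

The difference $\pi(1V0P)-\pi(0PQ)$ is a nonzero polynomial in $\lambda$ with
coefficients in $\set{-1,0,1}$. As $n\to\infty$, it converges on $(0,1)$ to the
power series $\pi(10^{k+1}b)-\pi(01^ka)$. This series vanishes at $1/q^*$, and
it changes sign there by Lemma~\ref{l23}. Hence for all large $n$ there is a
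base $q_n$ in which \eqref{31} holds, such that $q_n\to q^*$. These bases are
algebraic integers. By \eqref{21} and the definition of $k$, the inequalities
\begin{equation}\label{35}
p<q<2\quad\text{and}\quad2-q<\frac{\lambda^{k-1}}{1+\lambda}
\end{equation}
hold for $q=q^*$, and so they hold for $q=q_n$ if $n$ is large. We fix such a
base $q=q_n$ and verify the three conditions of Lemma~\ref{l31}.

(a) The word $Q$ ends with $(10)^n$, and $n\ge N$. Therefore every subword of
length $2N$ of $Q^jy$ or of $Q^\infty$ occurs in the sequence
\begin{equation*}
0(10)^nQy=(01)^{n+1}a_1\ldots a_{2n}(10)^n(01)^\infty,
\end{equation*}
which belongs to $\kk$. Hence $Q^jy$ and $Q^\infty$ belong to $\kk_N$. They are
thus central, and (a) follows from Lemma~\ref{l21}~(i).

(c) The word $W$ is a prefix of an element of $\kk$, while $C(01)^\infty$ and
$C(10)^\infty$ are tails of elements of $\kk$. Since $|C|\ge2N$, both
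$W(01)^\infty$ and $W(10)^\infty$ belong to $\kk_N$, so they are central. Put
\begin{equation*}
H:=[\pi((01)^\infty),\pi((10)^\infty)]
=\Bigl[\frac{\lambda M}{1+\lambda},\frac{M}{1+\lambda}\Bigr].
\end{equation*}
If $\pi(z)\in H$ and $W'$ is a suffix of $W$, then $\pi(W'z)$ lies between
$\pi(W'(01)^\infty)$ and $\pi(W'(10)^\infty)$, and hence in $(M-1,1)$. By
Lemma~\ref{l21}~(ii),
\begin{equation}\label{36}
\pi(z)\in H\quad\Longrightarrow\quad
\text{all expansions of $\pi(Vz)$ begin with $V$.}
\end{equation}
This proves (c), because $S\subset H$ by \eqref{21}.

(b) The sequence $Py=1^{k-2}(10)^\infty$ is univoque by Lemma~\ref{l21}~(i).
Prefixing the digit $1$ never decreases the value of a sequence. Using this and
\eqref{35}, we get
\begin{equation*}
\pi((10)^\infty)\le\pi(Py)=M-\frac{\lambda^{k-1}M}{1+\lambda}<M-(2-q)M=1 .
\end{equation*}
Hence $0Py$ is univoque by \eqref{22}, and its value lies in
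$[\pi((01)^\infty),\lambda)\subset H$. Now (b) follows from \eqref{36}.

We conclude that $q_n\in\bb_\infty$ for all large $n$.
\end{proof}

\section{A counting estimate}\label{s4}

Throughout this section $\beta$ is a real number with $3.246\le\beta\le3.25$;
note that $r^2$ lies in the interior of this range. For $n\ge1$ and a triple
$w=(w_1,w_2,w_3)$ of positive numbers, let $A_n(w)$ be the largest number of
arrays $(\eps_{h,i})\in\set{0,1}^{3n}$ for which the sums
\begin{equation}\label{41}
\sum_{h=1}^3w_h\sum_{i=0}^{n-1}\eps_{h,i}\beta^i
\end{equation}
lie in one closed interval of length $1$.

\begin{proposition}\label{p41}
There is an absolute constant $C_0$ such that
\begin{equation*}
A_n(w)\le C_0(2G)^n\quad\text{for all $n\ge1$ and all $w\in[1/2,3]^3$.}
\end{equation*}
\end{proposition}

We treat separately the case of three nearly equal weights and the case where
two of them are well apart. In the first case we split the cube into classes
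with separated sums, as in Kleitman's proof of the Littlewood--Offord inequality
\cite{K}.

\begin{lemma}\label{l42}
If $1=w_1\le w_2\le w_3\le1.24$, then $A_n(w)\le2\cdot3^n$.
\end{lemma}

\begin{proof}
Divide $\set{0,1}^3$ into the classes
\begin{equation*}
\set{000,100,110},\qquad\set{001,101,111},\qquad\set{010,011}.
\end{equation*}
For two different elements of one class, the sums $\sum_hw_h\eps_h$ differ by at
least $1$ and by at most $2.24<\beta-1$. Prescribe for each $i$ the class of
$\eps_{1,i}\eps_{2,i}\eps_{3,i}$; this can be done in $3^n$ ways. Take two
arrays with the prescribed classes, and let $i$ be the largest index at which
they differ. Then their sums \eqref{41} differ by at least
\begin{equation*}
\beta^i-(\beta-1)\sum_{j=0}^{i-1}\beta^j=1 .
\end{equation*}
So at most two of these sums lie in an interval of length $1$.
\end{proof}

\begin{lemma}\label{l43}
If $w_1=1$ and $1.24\le w_2\le\sqrt\beta$, then $A_n(w)\le4(2G)^n$.
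\end{lemma}

\begin{proof}
Put
\begin{equation*}
x:=w_2,\qquad D:=\set{0,1,x,1+x},\qquad\ell:=\frac{1+x}{\beta-1},\qquad
I:=[0,\ell].
\end{equation*}
We have $0.99<\ell<1.25$ and $\ell<x$. The \emph{successors} of $t\in I$ are
those numbers $\beta t-d$, $d\in D$, that belong to $I$. Let $p_n(t)$ be the
number of chains $t=t_0,t_1,\ldots,t_n$ in which each term is a successor of the
preceding one. We claim that
\begin{equation}\label{42}
p_n(t)\le2G^n\quad\text{for all $t\in I$ and $n\ge0$.}
\end{equation}

This implies the lemma. Indeed, since $(I+d)/\beta\subset I$ for $d\in D$, the
strings $(d_i)\in D^n$ with $\sum_{i=0}^{n-1}d_i\beta^i\in[s-\ell,s]$ correspond
to the chains starting at $s\beta^{-n}$. There are $2^n$ choices for the digits
$\eps_{3,i}$, and an interval of length $1$ is covered by two intervals of
length $\ell$.

Since $\ell<x$, no point has three successors. The points with two successors
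are of two kinds. We call $t$ a \emph{middle} point if $\beta t\in[x,1+\ell]$,
and a \emph{side} point if $\beta t\in[1,\ell]$ or $\beta t\in[1+x,x+\ell]$.
(There are no side points if $\ell<1$.) All other points of $I$ are called
\emph{simple}. A point at distance $\rho<1/\beta$ from an endpoint of $I$ is
simple, and its successor, if any, is at distance $\beta\rho$ from the same
endpoint. We make three observations.
\begin{itemize}
\item[(1)] The successors of a side point are within $\ell-1<0.25<1/\beta$ of
the endpoints of $I$, so they are simple. If $x\le1.35$, then
$\beta(\ell-1)<0.16<1/\beta$, so their successors are simple as well.
\item[(2)] The two successors of a middle point differ by $x-1$. They are not
both middle points, because $\beta(x-1)>0.77>1+\ell-x$.
\item[(3)] A middle point and a side point differ by at most $\ell/\beta$. If
$x>1.35$, then $\beta(x-1)>\ell$. So in this case the successors of a middle
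point cannot be a middle point and a side point.
\end{itemize}
By monotonicity it is enough to check the numerical inequalities in (2) and (3)
for $\beta=3.246$, at $x=1.24$ and $x=1.35$ respectively.

We prove \eqref{42} by induction. For $n\le3$ we have $p_n(t)\le2^n\le2G^n$. Let
$n\ge4$. By the induction hypothesis and (1), for $j\in\set{n-1,n}$ we have
\begin{equation}\label{43}
p_j(t)\le
\begin{cases}
2G^{j-1}&\text{if $t$ is simple,}\\
4G^{j-2}&\text{if $t$ is a side point,}\\
4G^{j-3}\le2G^{j-1}&\text{if $t$ is a side point and $x\le1.35$.}
\end{cases}
\end{equation}
Since $G^2>2$, this gives \eqref{42} unless $t$ is a middle point. Let $t$ be a
middle point. If neither of its successors is a middle point, then each
contributes at most $4G^{n-3}$ chains by \eqref{43}, and
\begin{equation*}
p_n(t)\le8G^{n-3}\le2G^n
\end{equation*}
because $G^3>4$. If one successor is a middle point, then by (2) and (3) the
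other one is simple, or it is a side point and $x\le1.35$. In both cases
\begin{equation*}
p_n(t)\le2G^{n-1}+2G^{n-2}=2G^n.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p41}]
The number $A_n(w)$ is not changed by permuting the weights, and
$A_n(tw)\le\lceil1/t\rceil A_n(w)$ for $t>0$. Multiplying or dividing a single
weight by $\beta$ replaces just one of the $3n$ numbers $w_h\beta^i$ by another.
Fixing the corresponding digit, we see that this changes $A_n(w)$ by a factor of
at most $2$.

Consider the three points $\log w_h$ on the circle
$\mathbb R/(\log\beta)\mathbb Z$. If two of them are at distance at least
$\log1.24$, then the above operations bring $w$ to the form required in
Lemma~\ref{l43}. Otherwise, since $1.24^3<\beta$, all three lie in an arc of
length $\log1.24$, and we can bring $w$ to the form required in Lemma~\ref{l42}.
For $w\in[1/2,3]^3$ the number of operations and the numbers $t$, $1/t$ involved
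are bounded by absolute constants. As $3<2G$, the proposition follows.
\end{proof}

\section{Proof of Theorems~\ref{t13} and~\ref{t11}}\label{s5}

For a word or a sequence $c$ we write $c(z):=\sum_{i\ge1}c_iz^i$. We call a set
of real numbers \emph{thin} if it is a countable union of sets of upper box
dimension at most $0.998$. A thin set has Hausdorff dimension at most $0.998$.
It is also meagre, because a set of upper box dimension less than one is nowhere
dense. We are going to prove that $\ee\cap(1,r+\delta]$ is thin for some
$\delta>0$. In doing so we may pass freely between $q$ and $\lambda=1/q$.

\begin{lemma}\label{l51}
If $q\in\ee$, then some number has three different expansions in base $q$, each
of which has a constant or a central tail.
\end{lemma}

\begin{proof}
Choose $x$ with $m$ expansions, where $3\le m\le\aleph_0$. These expansions form
a compact subset of $\set{0,1}^{\mathbb N}$. Since this set is countable, its
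isolated points are dense in it, so there are at least three of them. An
isolated expansion is the only expansion of $x$ with a certain prefix, and hence
it has a univoque tail. It remains to apply Lemma~\ref{l21}~(iii).
\end{proof}

\begin{lemma}\label{l52}
The set $\ee\cap(1,r]$ is thin.
\end{lemma}

\begin{proof}
The set $\ee$ contains no base $q<G$ by \cite{EJK}, and no transcendental base
$q\in(G,q_{KL})$ by \cite[Theorem 2.1]{S2}. So $\ee\cap(1,1.78)$ is countable.

Let $q\in\ee\cap[1.78,r]$. By Lemma~\ref{l22}~(iii), each of the three
expansions $c$ in Lemma~\ref{l51} satisfies
$\sigma^kc\in\kk\cup\set{0^\infty,1^\infty}$ for all large even $k$ or for all
large odd $k$. Hence two of them, say $a$ and $b$, satisfy this for a common
$k$, which we choose so large that $a_1\ldots a_k\ne b_1\ldots b_k$.

Fix $k$ and these two prefixes, and specify for each of $\sigma^ka$ and
$\sigma^kb$ whether it is $0^\infty$, $1^\infty$ or an element of $\kk$. There
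are countably many such choices. For each of them, the next $2n$ coefficients of
$a(z)-b(z)$ can be chosen in at most $3^n$ ways. Once they are chosen, we divide
$a(z)-b(z)$ by its lowest term and apply \eqref{23}: for large $n$, the zero
$\lambda$ is confined to a set of diameter $O(1.78^{-2n})$. This gives an upper
box dimension of at most $\log3/(2\log1.78)<0.96$.
\end{proof}

To the right of $r$ the phase of the blocks may change infinitely often along an
expansion, and the pigeonhole argument is no longer available. We replace it by
Proposition~\ref{p41}.

\begin{lemma}\label{l53}
There exists $\delta>0$ such that $\ee\cap[r,r+\delta]$ is thin.
\end{lemma}

\begin{proof}
Put $C_1:=8^3\cdot48\,C_0$. Since $\log(2G)/(2\log r)=0.9971\ldots$, we can fix
$N\ge2$ such that
\begin{equation}\label{51}
\frac{\log C_1+N\log(2G)}{2N\log r}\le0.998 .
\end{equation}
Choose $\delta>0$ as in Lemma~\ref{l22}~(ii), and so small that
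$(r+\delta)^2\le3.25$.

For $k\ge1$ let $Z_k$ be the set of quadruples $(\lambda,a^1,a^2,a^3)$, where
$1/\lambda\in[r,r+\delta]$ and $a^1,a^2,a^3$ are sequences such that
\begin{itemize}
\item their prefixes of length $k$ are pairwise different;
\item $\sigma^ka^h\in\kk_N\cup\set{0^\infty,1^\infty}$ for $h=1,2,3$;
\item $a^1(\lambda)=a^2(\lambda)=a^3(\lambda)$.
\end{itemize}
By Lemmas~\ref{l51} and~\ref{l22}~(ii), the reciprocal of every
$q\in\ee\cap[r,r+\delta]$ is the first coordinate of a point of some $Z_k$. The
sets $Z_k$ are compact. It is therefore enough to show that every point of $Z_k$
has a neighborhood $O$ in $Z_k$ whose first coordinates form a set of upper box
dimension at most $0.998$.

\emph{Choice of the neighborhood.} Fix a point of $Z_k$ with first coordinate
$\lambda_0$, and put $f:=a^1-a^3$ and $g:=a^2-a^3$ for this point. By
Lemma~\ref{l23}, $\lambda_0$ is a simple zero of $f$, $g$ and $f-g$. Hence the
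numbers
\begin{equation*}
\kappa_1:=g'(\lambda_0),\qquad\kappa_2:=-f'(\lambda_0),\qquad
\kappa_3:=f'(\lambda_0)-g'(\lambda_0)
\end{equation*}
are all different from zero. Since $1/2<\lambda_0<1$, for a sufficiently large
$t>0$ there are integers $s_1,s_2,s_3\ge k$ such that
\begin{equation}\label{52}
1<t|\kappa_h|\lambda^{s_h}<2,\qquad h=1,2,3,
\end{equation}
for $\lambda=\lambda_0$. We take $O$ so small that \eqref{52} holds throughout
$O$, and that the first $s_h$ digits of $a^h$ are constant on $O$.

Let $(\lambda,a^1,a^2,a^3)$ and
$(\tilde\lambda,\tilde a^1,\tilde a^2,\tilde a^3)$ be any two points of $O$. Put
\begin{equation*}
\Delta_h:=\tilde a^h(\lambda)-a^h(\lambda),\qquad
\tilde f:=\tilde a^1-\tilde a^3,\qquad\tilde g:=\tilde a^2-\tilde a^3 .
\end{equation*}
Since $\tilde f$ and $\tilde g$ vanish at $\tilde\lambda$, there are $\xi$ and
$\zeta$ between $\lambda$ and $\tilde\lambda$ such that
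\begin{equation}\label{53}
\begin{split}
\Delta_1-\Delta_3&=\tilde f(\lambda)=\tilde f'(\xi)(\lambda-\tilde\lambda),\\
\Delta_2-\Delta_3&=\tilde g(\lambda)=\tilde g'(\zeta)(\lambda-\tilde\lambda).
\end{split}
\end{equation}
Eliminating $\lambda-\tilde\lambda$, we obtain $\sum_h\tilde\kappa_h\Delta_h=0$
with
\begin{equation*}
\tilde\kappa_1:=\tilde g'(\zeta),\qquad\tilde\kappa_2:=-\tilde f'(\xi),\qquad
\tilde\kappa_3:=\tilde f'(\xi)-\tilde g'(\zeta).
\end{equation*}
The derivative $c'(z)$ is jointly continuous in $c$ and $z\in(0,1)$. By
shrinking $O$ we may thus assume that always
$|\tilde\kappa_h-\kappa_h|\le4^{-N}|\kappa_h|$. Then
\begin{equation}\label{54}
\Bigl|\sum_{h=1}^3\kappa_h\Delta_h\Bigr|
\le4^{-N}\sum_{h=1}^3|\kappa_h\Delta_h| .
\end{equation}

For $n\ge0$, the \emph{$n$-record} of a point of $O$ is the triple formed by the
prefixes of $a^h$ of length $s_h+2Nn$, $h=1,2,3$. There is only one $0$-record.
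If two points have the same $n$-record, then $|\Delta_h|\le2r^{-2Nn}$, and
\eqref{53} yields
\begin{equation}\label{55}
|\lambda-\tilde\lambda|\le\frac{8}{|\kappa_2|}\,r^{-2Nn}.
\end{equation}

\emph{Counting the records.} We claim that each $n$-record can be continued to
at most $C_1(2G)^N$ different $(n+1)$-records. Fix a point
$(\lambda,a^1,a^2,a^3)$ of $O$ with the given $n$-record, and put
\begin{equation*}
q:=1/\lambda,\qquad\beta:=q^2,\qquad v_h:=t\kappa_h\lambda^{s_h}.
\end{equation*}
Let $(\tilde\lambda,\tilde a^1,\tilde a^2,\tilde a^3)\in O$ have the same
$n$-record. Denote by $W_h$ and $\tilde W_h$ the words formed by the next $2N$
digits of $a^h$ and $\tilde a^h$. Then $\Delta_h=\lambda^{s_h+2Nn}E_h$, where
\begin{equation*}
|E_h|\le2\quad\text{and}\quad
|E_h-\tilde W_h(\lambda)+W_h(\lambda)|\le2\lambda^{2N}.
\end{equation*}
By \eqref{52} and \eqref{54} we have
$|\sum_hv_hE_h|\le12\cdot4^{-N}\le12\lambda^{2N}$. Therefore
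\begin{equation}\label{56}
\Bigl|q^{2N}\sum_{h=1}^3v_h\tilde W_h(\lambda)
-q^{2N}\sum_{h=1}^3v_hW_h(\lambda)\Bigr|\le24 .
\end{equation}
We have to count the triples $(\tilde W_1,\tilde W_2,\tilde W_3)$ satisfying
this inequality, in which all other quantities are fixed.

Each word $\tilde W_h$ is constant or occurs in an element of $\kk$. So it has
one of eight \emph{shapes}. Two shapes are the constant words. Two shapes
consist of a specified first block followed by $N-1$ free blocks. Four shapes
consist of a specified first digit, $N-1$ free blocks and a specified last
digit. Given the shape, we can write
\begin{equation*}
q^{2N}\tilde W_h(\lambda)=\text{constant}
+\gamma_h\sum_{i=0}^{N-2}\eps_{h,i}\beta^i,
\qquad\gamma_h\in\set{q-1,\ q(q-1)},
\end{equation*}
where the digits $\eps_{h,i}\in\set{0,1}$ indicate which of the free blocks,
read from right to left, are equal to $10$. For a constant word we take
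$\gamma_h=q-1$ and all $\eps_{h,i}=0$. If $v_h<0$, then we replace $\eps_{h,i}$
by $1-\eps_{h,i}$.

Once the three shapes are chosen, \eqref{56} confines a sum of the form
\eqref{41}, with $N-1$ in place of $n$, to an interval of length $48$. Its
weights $w_h=|v_h|\gamma_h$ belong to $[0.8,2.9]$ by \eqref{52}, and
$\beta\in[3.246,3.25]$. By Proposition~\ref{p41} the number of triples is at
most $8^3\cdot48\,C_0(2G)^{N-1}$, which proves the claim.

It follows that there are at most $(C_1(2G)^N)^n$ different $n$-records. By
\eqref{55} and \eqref{51}, the first coordinates of the points of $O$ form a set
of upper box dimension at most $0.998$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t13}]
By Lemmas~\ref{l52} and~\ref{l53} the set $\ee\cap(1,r+\delta]$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t11}]
Let $\bb$ be one of the sets in the statement, so that
$\bb_\infty\subset\bb\subset\ee$. By Theorems~\ref{t12} and~\ref{t13}, the set
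$\bb\cap[r,r+\delta]$ is both dense and meagre in $[r,r+\delta]$. By Baire's
theorem it is not a $G_\delta$ set. Hence $\bb$ is not a $G_\delta$ set, and in
particular it is not closed in $(1,2)$.
\end{proof}

We end with a numerical illustration and two comments on what is left open.

\begin{example}
For $n=0$, equation \eqref{32} gives the base $q\approx1.7702$, in which the
words $100000011$ and $011010101$ have the same value. In this base the number
\begin{equation*}
\pi\bigl(011(01)^{3j}(0011)^\infty\bigr)
\end{equation*}
has exactly $j+1$ expansions for every $j\ge1$, and $\pi(011(01)^\infty)$ has
exactly $\aleph_0$ expansions. The next base of the sequence is
$q_1\approx1.7599$.
\end{example}

\begin{remarks}\mbox{}
\begin{itemize}
\item Our proof yields only a very small $\delta$ in Theorem~\ref{t13}. We do
not know its optimal value, nor whether $r$ can be replaced by a smaller number
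in Theorem~\ref{t12}.
\item It is stated in \cite{S2} that for each finite $m$ the set $\bb_m$
contains a whole left neighborhood of $2$. The proof for $m\ge3$ has been
questioned in \cite{BB}. We neither use nor prove this statement.
Theorem~\ref{t12} shows that it holds for the closures of these sets, with a
neighborhood that does not depend on $m$.
\end{itemize}
\end{remarks}

\end{document}
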